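# $t\to c\gamma$ decay in the ACD model with boundary terms

Claude

*Autonomous unpublished manuscript*

*Abstract:*

We calculate the one-loop amplitudes of $t\to c\gamma$ and $t\to cg$ with one universal extra dimension of radius $R$, keeping the top mass and all Kaluza-Klein (KK) levels. In the minimal model the tower is summed in closed form. It raises the two branching ratios by the fractions $0.41(M_WR)^2$ and $0.20(M_WR)^2$. For flavour-blind boundary terms of any non-negative size we prove a two-sided bound on the KK amplitude. If the KK masses are above 1 TeV and the boundary parameters are below $100R$, both branching ratios exceed their Standard Model values, but by less than 2%. The bound excludes the enhancements by one to three orders of magnitude that numerical studies have reported in the same model.

The Standard Model (SM) describes collider data very well, yet it does not account for neutrino masses, dark matter or the baryon asymmetry. New particles that are too heavy to be produced may still be seen through loops, especially in processes which the SM suppresses. The flavour-changing neutral current (FCNC) decays of the top quark are an extreme case, since the GIM mechanism leaves only [1-3]

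$$Br(t\to c\gamma)\approx 4.6\cdot10^{-14},\qquad Br(t\to cg)\approx 5\cdot10^{-12}.$$

Extra dimensions [4-7] are among the candidates for new physics at the TeV scale. In the model of Appelquist, Cheng and Dobrescu (ACD) [7] all fields propagate on the orbifold $S^1/Z_2$, and LHC searches require $1/R\gtrsim1.4$ TeV [8]. In its non-minimal version, terms localized at the fixed points change the masses and couplings of the KK modes [9].

The decay $t\to c\gamma$ has been studied several times in this setting. Ref. [10] found $Br\sim10^{-10}$ by keeping only the third-generation tower, and noted that the GIM cancellation removes this effect for degenerate towers. Devidze and Liparteliani [11] concluded from estimates that one extra dimension cannot raise the top FCNC rates. The most complete calculations are those of Dey and Jha [12] and of Chiang, Dey and Jha [13], who summed five KK levels numerically. They found no significant change in the ACD model. For unequal fermion and boson boundary terms, however, they reported an enhancement of about ten for $t\to c\gamma$ and of almost $10^3$ for $t\to cg$, in regions which they then disfavoured by collider and precision data.

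We show that these enhancements are absent from the one-loop amplitude itself, and we determine the sign and size of the actual effect. We use the background gauge applied to $b\to s\gamma$ in the ACD model in [14] (see also [15]). Relations between overlap integrals and completeness sum rules are familiar tools in KK theories [16,17]. Here they serve to bound the whole double sum over levels.

We consider the model of [12,13]. The extra coordinate is $0\le y\le L=\pi R$. Quark kinetic and Yukawa terms have a common, flavour-blind boundary parameter $r_f\ge0$. Gauge and Higgs fields have a common parameter $r_\Phi\ge0$, and the Higgs vacuum value is flat. The ACD model is the case $r_f=r_\Phi=0$. We work at one loop with the tree-level spectrum, set $m_c=m_s=m_d=0$, and compare with the SM at the same couplings and zero-mode masses.

The boundary terms define two probability measures,

$$dP_a=\frac1{L_a}\Big[dy+\frac{r_a}{2}(d\delta_0+d\delta_L)\Big],\qquad L_a=L+r_a,\qquad a=f,\Phi, \tag{1}$$

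where $\delta_0$ and $\delta_L$ are unit masses at the endpoints. The boson profiles and KK masses are

$$h_k\propto\cos(\mu_ky+\theta_k),\qquad \theta_k=\arctan\frac{r_\Phi\mu_k}2,\qquad \mu_kL+2\theta_k=k\pi, \tag{2}$$

with $h_0=1$. The $h_k$ are a complete orthonormal set for $P_\Phi$, and for any smooth $\chi$

$$\int_0^L\chi'h_k'\,\frac{dy}{L_\Phi}=\mu_k^2\int\chi h_k\,dP_\Phi. \tag{3}$$

Hence the $W_5$ profiles $h_k'/\mu_k$, $k\ge1$, are complete and orthonormal for $dy/L_\Phi$. The quark profiles $\varphi_j$, $\varphi_j'/\nu_j$ and masses $\nu_j$ are given by the same formulae with $r_f$. We shall need

$$h_k(0)^2=\frac{2}{1+r_\Phi^2\mu_k^2L/(4L_\Phi)},\qquad k\mu_1\le\mu_k\le\frac kR,\qquad \mu_1^2\le\frac4{r_\Phi L}. \tag{4}$$

The first relation is the normalization of (2). The second holds because $k\pi/\mu_k=L+2\theta_k/\mu_k$ does not increase with $k$. The third follows from $r_\Phi\mu_1/2=\cot(\mu_1L/2)\le2/(\mu_1L)$.

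Consider the vertex joining an external quark, a down-type quark of level $j$ and a charged boson of level $k$. Relative to the SM, the couplings of $W_\mu$ and of the charged Higgs component $\phi$ carry a factor $a_{jk}$. The scalar $W_5$ couples to the left-handed external quark with strength $b_{jk}\,g/\sqrt2$. By the quark version of (3),

$$a_{jk}=\int\varphi_jh_k\,dP_f,\qquad b_{jk}=\int_0^L\frac{\varphi_j'h_k'}{\nu_j\mu_k}\frac{dy}{L_f}=\frac{\nu_j}{\mu_k}\,a_{jk}. \tag{5}$$

Note that $a_{j0}=\delta_{j0}$, that $b_{j0}=b_{0k}=0$, and that KK parity gives $a_{jk}=0$ for odd $j+k$. Neutral bosons do not change flavour.

We take the Feynman gauge with a gauge-fixing term covariant under electromagnetism. Then $W_\mu$, $W_5$ and $\phi$ do not mix, they have the common squared mass $M_W^2+\mu_k^2$, and there are no photon-vector-scalar vertices. For a down-type quark of mass $m$, the level-$j$ mass matrix squares to $\nu_j^2+m^2$. The doublet-doublet and singlet-singlet propagators needed below have the numerator $\not l$, and the singlet-doublet one has the numerator $m$.

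The amplitude of $t(p)\to c(p')\gamma(q)$ is a pure dipole. By the Gordon identity it is fixed by the coefficient of $2p\cdot\epsilon$, so all terms proportional to $\not\epsilon$ can be dropped. These include the self-energy diagrams and the divergences. Let $x$ and $\bar x=1-x$ be the total Feynman parameters of the boson and quark lines. The emitting line has the parameter $\xi$ next to the top and $\xi'$ next to the charm.

For emission from the quark, the shifted quark momenta are $v=(1-\xi)p-\xi'p'$ and $v'=-\xi p+(1-\xi')p'$. The vector, scalar and chirality-flipping scalar numerators are

$$2\not v\not\epsilon\not v',\qquad \not v'\not\epsilon\not v,\qquad m(\not v'\not\epsilon+\not\epsilon\not v).$$

For emission from the boson, the quark momentum is $l=\xi p+\xi'p'$, and the numerators are

$$-\gamma^\beta\not l\,\gamma^\alpha\big[2\bar x\,(p\cdot\epsilon)g_{\alpha\beta}+2q_\alpha\epsilon_\beta-2\epsilon_\alpha q_\beta\big],\qquad 2\bar x\,(p\cdot\epsilon)\not l,\qquad 2\bar x\,(p\cdot\epsilon)\,m .$$

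The Dirac equations give the following coefficients of $-2p\cdot\epsilon$.

| emitting line | vector | scalar | scalar with flip |
|---|---|---|---|
| quark, charge $Q_F$ | $-2x(1-\xi)m_t$ | $x\xi m_t$ | $\bar xm$ |
| boson, charge $Q_B$ | $2(x-\bar x\xi)m_t$ | $-\bar x\xi m_t$ | $-\bar xm$ |

Put $\xi=\bar xu$ in the first row, with measure $\bar x\,dx\,du$, and $\xi=xu$ in the second, with measure $x\,dx\,du$. The two rows then have the same denominator, and each column sums to a multiple of $c(x)=Q_Bx-Q_F\bar x$. Dropping an overall sign for the gluon, we have

$$c_\gamma=(1+2x)/3,\qquad c_g=\bar x .$$

In units of $g^2/2$, the $W_\mu$ loop has weight $a_{jk}^2$ and the $W_5$ loop has weight $b_{jk}^2$. The $\phi$ loop has weight $a_{jk}^2m^2/M_W^2$ without flip and $-a_{jk}^2mm_t/M_W^2$ with flip. Up to a phase we obtain

$$\mathcal M=\frac{eG_Fm_t}{4\sqrt2\pi^2}\,\bar u_c\,i\sigma^{\mu\nu}\epsilon^*_\mu q_\nu P_Ru_t\;V_{cb}V_{tb}^*\,\big[F(m_b)-F(0)\big],$$

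$$F(m)=M_W^2\sum_{j,k}\int_0^1\!dx\!\int_0^1\!du\;c(x)\,\frac{a_{jk}^2\big[2x(1-\bar xu)+\frac{m^2}{M_W^2}\bar x(1-xu)\big]-b_{jk}^2\,x\bar xu}{\Delta_{jk}}, \tag{6}$$

$$\Delta_{jk}=x(M_W^2+\mu_k^2)+\bar x(\nu_j^2+m^2)-x\bar xu\,m_t^2-i0 .$$

Here $G_F$ stands for $\sqrt2g^2/8M_W^2$, and the GIM subtraction is made level by level.

Set $z=m_b^2/M_W^2$ and $\tau=m_t^2/M_W^2$, and write $F(m_b)-F(0)=z(f+\delta)$. The term $j=k=0$ gives the SM part $f$, and the terms with $k\ge1$ give $\delta$. Then

$$\Gamma(t\to c\gamma)=\frac{\alpha G_F^2m_t^5}{128\pi^4}|V_{cb}V_{tb}|^2z^2|f_\gamma+\delta_\gamma|^2,\qquad \mathcal R\equiv\frac{Br}{Br_{SM}}=\Big|1+\frac\delta f\Big|^2, \tag{7}$$

with $\alpha\to4\alpha_s/3$ for the gluon.

The sign of the effect depends on the phase of $f$, which we now compute. Let $\mathcal L=\ln[1-x\bar x\tau/(x+\bar xz)-i0]$ and $\beta=(2+z)/\tau$. Integration over $u$ gives

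$$F_{00}=\beta\int c\,dx-\frac1\tau\int c\,\Big[\frac{2-\beta}{\bar x}+\frac{z(1-\beta)}{x}\Big]\mathcal L\,dx .$$

With $\Lambda=\ln(1/z)$ and $\lambda=\ln(1-\tau-i0)$, the required integrals at small $z$ are

$$\int\mathcal L\,dx\simeq-1-\frac{1-\tau}\tau\lambda+\frac z{1-\tau}\Big[\tau\Lambda+1+\frac{1+\tau}\tau\lambda\Big],$$

$$\int\mathcal L\,\frac{dx}{\bar x}\simeq-\mathrm{Li}_2(\tau)+\frac{z(\tau\Lambda+\tau+2\lambda)}{1-\tau},\qquad\int\mathcal L\,\frac{dx}x\simeq\lambda\Lambda+\lambda^2+\mathrm{Li}_2(\tau).$$

Therefore, up to $O(z\ln z)$,

$$f_g=\frac1{\tau^2}\Big[2\tau\Lambda+3-\frac\tau2+\frac{\tau^2+3}\tau\lambda-(\tau-2)\big(\lambda\Lambda+\lambda^2+\mathrm{Li}_2(\tau)\big)\Big],$$

$$f_\gamma=\frac{f_g}3+\frac1{\tau^2}\Big[\frac{7\tau}2-3+\frac{(\tau-1)(3-\tau)}\tau\lambda-\mathrm{Li}_2(\tau)\Big]. \tag{8}$$

For $m_t=173.21$ GeV, $M_W=80.385$ GeV and $m_b(m_t)=2.681$ GeV we find

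$$f_\gamma=1.44+0.72i,\qquad f_g=2.97+2.25i . \tag{9}$$

With $|V_{cb}|=0.0415$, $\alpha=1/137$ and $\alpha_s=0.118$, the branching ratios are $4.6\cdot10^{-14}$ and $5.3\cdot10^{-12}$. Ref. [3] has $4.55\cdot10^{-14}$ and $5.31\cdot10^{-12}$.

In the ACD model $a_{nn}=b_{nn}=1$ for $n\ge1$, the other overlaps vanish, and $\Delta_{nn}=\Delta_{00}+n^2/R^2$. The tower can thus be summed exactly:

$$F_{KK}(m)=M_W^2\!\int\! dx\,du\;c\,\Big[2x-3x\bar xu+\frac{m^2}{M_W^2}\bar x(1-xu)\Big]\frac{L\sqrt{\Delta_{00}}\coth(L\sqrt{\Delta_{00}})-1}{2\Delta_{00}} . \tag{10}$$

The last factor equals $\pi^2R^2/6-\pi^4R^4\Delta_{00}/90+\dots$, so that

$$\delta_\gamma=\frac{\pi^2}{27}(M_WR)^2-\frac{\pi^4}{90}\Big(\frac{41}{180}+\frac{17z}{120}-\frac{19\tau}{1080}\Big)(M_WR)^4+\dots,$$

$$\delta_g=\frac{7\pi^2}{144}(M_WR)^2-\frac{\pi^4}{90}\Big(\frac{19}{120}+\frac{9z}{40}-\frac{7\tau}{360}\Big)(M_WR)^4+\dots \tag{11}$$

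Together with (9), this gives

$$\mathcal R_\gamma\simeq1+0.41\,(M_WR)^2,\qquad \mathcal R_g\simeq1+0.20\,(M_WR)^2 . \tag{12}$$

At $1/R=1.4$ TeV the increases are 0.13% and 0.07%.

The KK part of (6) can be checked against $b\to s\gamma$ and $b\to sg$, by neglecting the external mass and taking $c=-(2+x)/3$ or $c=-\bar x$. With $x_n=(n/RM_W)^2$, the subtracted term at level $n$ is $-\frac12\int c\,x(1+3x)\,dx/(x+x_n)$. It contains $\ln[x_n/(1+x_n)]$ with the coefficients $x_n(2-7x_n+3x_n^2)/6$ and $-x_n(1+x_n)(3x_n-1)/2$. These are the coefficients in the functions $D'_n$ and $E'_n$ of [14].

We turn to arbitrary boundary terms. Using (5) and making the GIM subtraction, we get

$$\delta=M_W^2\sum_{k\ge1,\,j\ge0}a_{jk}^2\int dx\,du\,\frac{c\,\bar x}{\Delta_{jk}}\left[1-xu-\frac{M_W^2}{\Delta^0_{jk}}\Big(2x(1-\bar xu)-x\bar xu\frac{\nu_j^2}{\mu_k^2}\Big)\right], \tag{13}$$

where $\Delta$ is taken at $m=m_b$ and $\Delta^0$ at $m=0$. Define

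$$M=\min(\mu_1,\nu_1),\qquad w=\frac{M_W^2}{M^2},\qquad\eta=\frac{m_t^2}{4M^2},\qquad D^0=x\mu_k^2+\bar x\nu_j^2,\qquad D=D^0+\bar xm_b^2,$$

and assume $M>m_t/2$.

Every term of (13) satisfies $x\bar xm_t^2\le\eta D^0$. For $j\ge1$ this follows from $D^0\ge M^2$. For $j=0$ only even $k$ occur, so $D^0\ge4xM^2$ by (4). Consequently

$$(1-\eta)D\le\Delta\le(1+w)D,\qquad\frac{xM_W^2}{\Delta^0}\le\frac w{1-\eta},\qquad\frac{\bar x\nu_j^2M_W^2}{\mu_k^2\Delta^0}\le\frac w{1-\eta}.$$

In particular $\delta$ is real. We insert these inequalities in (13), integrate over $u$, and use $x/2\le1-x/2$ and $1+x\le4(1-x/2)$. The result, valid term by term, is

$$\Big[\frac1{1+w}-\frac{4w}{(1-\eta)^2}\Big]\hat\delta\;\le\;\delta\;\le\;\frac{1-\eta+w}{(1-\eta)^2}\,\hat\delta, \tag{14}$$

where

$$\hat\delta=M_W^2\sum_{k\ge1,\,j\ge0}a_{jk}^2\int_0^1\frac{s(x)\,dx}{D},\qquad s(x)=c(x)\,\bar x\,(1-x/2).$$

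All terms of $\hat\delta$ are non-negative. We write $\kappa=\int s\,dx$, so that $\kappa_\gamma=2/9$ and $\kappa_g=7/24$.

Two sum rules control $\hat\delta$. Let $\sigma$ be a signed measure of total mass zero. Integration by parts and Parseval's identity for the set $h_k'/\mu_k$ give

$$\sum_{k\ge1}\frac1{\mu_k^2}\Big(\int h_k\,d\sigma\Big)^2=L_\Phi\int_0^L\sigma([0,y])^2\,dy. \tag{15}$$

The choice $\sigma=P_f-P_\Phi$ yields

$$B\equiv\sum_{k\ge1}\frac{a_{0k}^2}{\mu_k^2}=\frac{L^3(r_f-r_\Phi)^2}{12L_\Phi L_f^2}. \tag{16}$$

Next, completeness of the $\varphi_j$ gives $\sum_{j\ge1}a_{jk}^2=\frac12\iint[h_k(y)-h_k(y')]^2dP_f\,dP_f$. For $\sigma=\delta_y-\delta_{y'}$ the right side of (15) is $L_\Phi|y-y'|$. Hence

$$A\equiv\sum_{j,k\ge1}\frac{a_{jk}^2}{\mu_k^2}=L_\Phi\Big(\frac L4-\frac{L^3}{12L_f^2}\Big). \tag{17}$$

At $r_f=r_\Phi$ this formula gives $\sum_k\mu_k^{-2}$, and likewise $\sum_j\nu_j^{-2}$. We shall also use the identity

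$$P_f=\rho P_\Phi+\tfrac12(1-\rho)(\delta_0+\delta_L),\qquad\rho=L_\Phi/L_f. \tag{18}$$

First consider the terms with $j=0$, in which an ordinary $b$ quark accompanies a KK boson. Both channels satisfy $1-5x/2\le s(x)/c(0)\le\bar x(1+3x/2)$. For $\varepsilon=m_b^2/\mu_k^2<10^{-2}$ this implies

$$\ln\frac1\varepsilon-\frac52\le\frac1{c(0)}\int\frac{s\,dx}{x+\bar x\varepsilon}\le\frac{\ln(1/\varepsilon)-1+\varepsilon}{(1-\varepsilon)^2}+\frac34\le\ln\frac1\varepsilon .$$

By (18), $a_{0,2n}=(1-\rho)h_{2n}(0)$. By (4) and the monotonicity of $k/\mu_k$, the sequence $n^2a_{0,2n}^2/\mu_{2n}^2$ does not increase. Chebyshev's sum inequality then shows that the mean of $\ln n$ with weights $a_{0,2n}^2/\mu_{2n}^2$ is at most its mean with weights $n^{-2}$. The latter is $-\zeta'(2)/\zeta(2)<0.570$. Since $1/R\le\mu_{2n}\le2n/R$, the $j=0$ part $\hat\delta_0$ obeys

$$c(0)B\Big[\ln\frac1{R^2m_b^2}-\frac52\Big]\le\frac{\hat\delta_0}{M_W^2}\le c(0)B\Lambda_R,\qquad\Lambda_R\equiv\ln\frac{12.6}{R^2m_b^2}. \tag{19}$$

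The terms with $j\ge1$ contribute at most $M_W^2\int sK\,dx$, where $K(x)=\sum_{j,k\ge1}a_{jk}^2/D^0$. There are two cases.

i) Let $r_\Phi\ge r_f$, which is the region scanned in [13]. Then $dP_f\le\rho\,dP_\Phi$, and Bessel's inequality gives $\sum_ka_{jk}^2\le\rho$. By (17), $\sum a_{jk}^2/\nu_j^2\le\rho\sum\nu_j^{-2}=A$. Convexity gives $1/D^0\le x/\mu_k^2+\bar x/\nu_j^2$, so $K\le A$. Therefore

$$\hat\delta\le M_W^2\big[\kappa A+c(0)B\Lambda_R\big]. \tag{20}$$

Moreover, (4), (16) and (17) give

$$A\le\sum_k\mu_k^{-2}\le\frac{\pi^2}{6M^2},\qquad B\le\frac{r_\Phi L}{12}\le\frac1{3M^2}.$$

ii) Let $r_f\ge r_\Phi$, so that $\rho\le1$. By (18) and (4),

$$\sum_ja_{jk}^2=\rho+(1-\rho)h_k(0)^2\le2-\rho.$$

The function $|h_1|$ is largest at the endpoints, so $\int h_1^2dP_f\ge1$. Using $h_1$ as a trial function for the first quark mode, we get $\nu_1^2\le\rho\mu_1^2$. Thus $\mu_k^2\ge k^2M^2/\rho$, and comparison of the sum with an integral gives

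$$K\le\frac{2-\rho}{M^2}\sum_{k\ge1}\frac1{xk^2/\rho+\bar x}\le\frac{\pi(2-\rho)\sqrt\rho}{2M^2\sqrt{x\bar x}}.$$

Here $(2-\rho)\sqrt\rho\le1.089$, and $\int s\,dx/\sqrt{x\bar x}$ equals $5\pi/24$ for the photon and $11\pi/32$ for the gluon. Also $B\le r_fL/48\le1/(12M^2)$. Hence

$$\hat\delta_\gamma\le w(1.12+\Lambda_R/36),\qquad\hat\delta_g\le w(1.85+\Lambda_R/12).$$

In both cases $\hat\delta$ is finite, so the series (13) converges absolutely. For $M\ge250$ GeV we have $\Lambda_R>10$, and the bounds of case ii) lie below those of case i) written in terms of $M$. The left factor in (14) is then also positive. We have proved our main result: **for all $r_f,r_\Phi\ge0$ and $M\ge250$ GeV,**

$$0<\delta\le\frac{1-\eta+w}{(1-\eta)^2}\,\frac{M_W^2}{M^2}\left[\frac{\pi^2\kappa}6+\frac{c(0)}3\ln\frac{12.6}{R^2m_b^2}\right], \tag{21}$$

where $(\kappa,c(0))=(2/9,\,1/3)$ for $t\to c\gamma$ and $(7/24,\,1)$ for $t\to cg$.

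The first term in the bracket is the ACD value (11). The coefficient of the logarithm cannot be lowered, because $BM^2\to1/3$ for $r_f=0$ and $r_\Phi/R\to\infty$, and the lower bounds in (14) and (19) apply.

At fixed $M$ the boundary parameters enter (21) only through the logarithm. Indeed, with $r=\max(r_f,r_\Phi)$, the remark after (17) gives $M^{-2}\le L(L+r)/4$, that is, $R^{-2}\le\pi(\pi+r/R)M^2/4$. Since $\mathrm{Re}f>0$, Eqs. (7), (9) and (21) give for both decays

$$\begin{aligned}1<\mathcal R<1.4&\qquad(M\ge250\ \text{GeV},\ r\le100R),\\ 1<\mathcal R<1.02&\qquad(M\ge1\ \text{TeV},\ r\le100R).\end{aligned} \tag{22}$$

For example, at $M=1$ TeV we have $\Lambda_R<18.8$, $\delta_\gamma<0.0161$ and $\delta_g<0.0443$. Allowing $r$ up to $10^6R$ changes 1.02 only to 1.03.

We can now examine the two points singled out in [12] and [13]. With the inputs used there ($m_t=174.98$ GeV, $m_b=4.18$ GeV), Eq. (8) gives $f_\gamma=1.33+0.62i$ and $f_g=2.65+1.93i$. Eqs. (14), (19) and (20) then lead to the following values.

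| | $t\to c\gamma$ [12] | $t\to cg$ [13] |
|---|---|---|
| $1/R$ | 500 GeV | 3 TeV |
| $r_f/R,\ r_\Phi/R$ | 8, 15 | 0.1, 15 |
| $M$ | 141 GeV | 845 GeV |
| $A/R^2,\ B/R^2$ | 13.9, 0.056 | 9.79, 3.01 |
| range of $\delta$ | $-0.24$ to $0.22$ | $0.021$ to $0.037$ |
| $\mathcal R$, this work | below 1.3 | 1.01 to 1.02 |
| $\mathcal R$, reported | about 11 | almost $10^3$ |

The value 11 is the reported width, $4.1\cdot10^{-12}$ GeV, divided by the SM width of [12]. Our upper bounds also hold for any partial sum, so the truncation to five levels cannot explain the difference. We have not identified its origin in those numerical calculations.

The method extends to quarks localized by a flavour-blind bulk mass [18]. Take $r_\Phi=0$, and let all quark zero modes have a common KK-symmetric profile. Let $P_f$ be its probability density, and let $\varphi_j$ be the ratio of the $j$-th profile to it. The relation $b_{jk}=\nu_ja_{jk}/\mu_k$ still follows by partial integration, so (6) and (14) are unchanged. Now $h_k^2\le2$ and $\mu_k=k/R$, which give $\sum_ja_{jk}^2\le2$ and $K\le\pi/(M^2\sqrt{x\bar x})$. Therefore

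$$\hat\delta\le w\,\pi\int\frac{s\,dx}{\sqrt{x\bar x}}+\frac{\pi^2}{12}\,c(0)(M_WR)^2\Lambda_R. \tag{23}$$

For $M\ge1$ TeV this yields $1<\mathcal R<1.05$ in both channels, whatever the value of the bulk mass.

**Conclusion**

We have obtained the one-loop amplitudes of $t\to c\gamma$ and $t\to cg$ with all KK levels included. The KK modes interfere constructively with the SM loop, so one universal extra dimension does raise these branching ratios, but very little. In the ACD model the increase is at most about one per mille for the allowed radii. With flavour-blind boundary terms it is limited by (21), which gives less than 2% for KK masses above 1 TeV and $r\le100R$. The conclusion of [11] thus becomes a quantitative bound for these two decays, and the exceptions reported in [12,13] are removed without appeal to collider or precision constraints.

Our results do not cover $t\to cZ$ and $t\to cH$, boundary terms outside the two-parameter family of [12,13], or new flavour-violating interactions such as the black hole couplings of [11]. An observation of $t\to c\gamma$ or $t\to cg$ at the LHC could not be explained by the one-loop KK contributions in any of the models considered here.
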